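\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbb T}
\newcommand{\Dir}{\slashed D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Spinor flows with flux]{Spinor flows with flux:\\ sharp smoothing estimates and singularities with bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

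\begin{abstract}
Shi-type estimates for the spinor flow with flux are proved with no hypothesis on the second derivatives of the spinor or on the derivatives of the flux. At a singular time $T$ with bounded spinor and torsion, the curvature is shown to blow up at least like $(T-t)^{-2}$. Such singularities do not occur in dimensions $n\le3$. They do occur, at exactly this rate, in every dimension $n\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

In supergravity and string theories, a background is supersymmetric when it carries a spinor field which is parallel for a connection twisted by a differential form, the flux. Without flux, this is the classical condition leading to Ricci-flat metrics with special holonomy. One can look for such spinors by a heat flow, and the first issue after short-time existence is to know which quantities detect its singularities.

The flow without flux is the gradient flow of $\frac12\int|\na\psi|^2$, due to Ammann, Weiss and Witt \cite{AWW}. Schiemanowski \cite{Sch} for surfaces, and He and Wang \cite{HW} in general, showed that it continues as long as $\na^2\psi$ is bounded. Collins and Phong \cite{CP} introduced the flow with a flux $H$. They proved short-time existence, and Shi-type estimates under bounds on $\log|\psi|$, $\na\psi$, $\na^2\psi$, $H$, $\na H$ and $Rm$. They also showed that the bound on $Rm$ can be traded for one on $\na^2H$. The Shi-type estimates for flows of $G_2$, ${\rm Spin}(7)$ and more general structures \cite{LW,Ch,Du,FFLMS} likewise assume bounds on the curvature, the torsion and the derivative of the torsion.

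The equation to be solved is of first order, however. One would like the flow to continue as long as $\na\psi$ and $H$ stay bounded; see \cite{Lo} for the corresponding question about the Laplacian flow. The aim of this paper is to decide how much of this is true.

Let $M$ be a compact spin manifold of dimension $n$. The flow of \cite{CP} evolves a metric $g$, a spinor $\psi$, a $k$-form $H$ and the function $\phi=\log|\psi|$ by
\begin{equation}\label{flow}
\begin{aligned}
\dot g_{ij}&=-\tfrac14e^{-2\phi}\Re\,\na_l\la\gamma^{l\{i}\psi,\na^H_{j\}}\psi\ra+\tfrac12\Re\la\na^H_i\psi,\na^H_j\psi\ra-\tfrac14|\na^H\psi|^2g_{ij},\\
\dot\psi&=-(\na^H)^\dagger\na^H\psi+c(t)\psi,\\
\dot H&=-(d^\dagger d+dd^\dagger)H+c\,d\star(H\wedge H)+L(H),\\
\dot\phi&=\Delta\phi+2|\na\phi|^2+\na_i\mathfrak A_i-2|\mathfrak A|^2,
\end{aligned}
\end{equation}
with the following notation (see also Appendix \ref{app}).

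\smallskip
$\bullet$ $\na^H_i=\na_i+(\lambda|H)_i$, where $(\lambda|H)_i=\lambda_1H_{ij_2\cdots j_k}\gamma^{j_2\cdots j_k}+\lambda_2H_{j_1\cdots j_k}\gamma^{ij_1\cdots j_k}$, and $\mathfrak A_i=e^{-2\phi}\Re\la(\lambda|H)_i\psi,\psi\ra$.

$\bullet$ $\lambda_1,\lambda_2,c$ are coupling constants, and $n=3k-1$ unless $c=0$.

$\bullet$ $c(t)$ is the real function which preserves $|\psi|=e^\phi$, and $\la L(H),\beta\ra=\frac c2\la\star(\beta\wedge H+H\wedge\beta),d^\dagger H-c\star(H\wedge H)\ra$ for all $k$-forms $\beta$.

\smallskip
For $H=0$ and $\phi=0$ this is the flow of \cite{AWW}. We put $\chi=e^{-\phi}\psi$, and call
\[
W=(H,\na\phi,\na\chi),\qquad |W|^2=|H|^2+|\na\psi|^2/|\psi|^2,
\]
the \emph{torsion}. The main results are as follows.

\begin{thm}\label{Main1}
Consider a solution of \eqref{flow} on $M\times[0,T)$. In {\rm(a)} and {\rm(b)} assume $|\psi|\le\hat A$. The constants depend only on $n$, $p$, $\hat A$ and the coupling constants.

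{\rm(a)} If $|Rm|+|W|^2\le r^{-2}$ on $M\times[t-r^2,t]$, then at time $t$, for all $p\ge0$,
\[
|\na^pRm|\le C_pr^{-2-p},\qquad|\na^pW|\le C_pr^{-p}\sup_{M\times[t-r^2,t]}|W|.
\]
If $n\le3$, it is enough to assume $|W|\le r^{-1}$.

{\rm(b)} If $T<\infty$ is the maximal time and $|W|\le K$, then $n\ge4$, and for $t$ close to $T$,
\[
\sup_{M\times[0,t]}|Rm|\ge\frac1{CK^2(T-t)^2}.
\]

{\rm(c)} If $T<\infty$ is the maximal time, then
\[
\int_0^T\sup_M\big(|Ric|+|\na H|+|W|^2\big)\,dt=\infty.
\]
\end{thm}

Part (a) removes the hypotheses on $\na^2\psi$ and $\na H$ from \cite[Theorem 1.1(c)]{CP}, and its bound for $\na^pW$ is linear in $W$. Since $|Ric|\le C|\na^2\psi|/|\psi|$, part (c) contains the extension criterion of \cite{HW} and the one which follows for \eqref{flow} from \cite[Theorem 1.2]{CP}. It needs no bound on $\na^2H$ or $\phi$. Parts (b) and (c) are counterparts of theorems of B.~Wang \cite{BW} and \v Se\v sum \cite{Se} on the Ricci flow.

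The next theorem shows that the first-order criterion is false in general, and that the exponents in (b) and (c) cannot be improved.

\begin{thm}\label{Main2}
For every $n\ge6$ there is a solution of \eqref{flow} with $H=0$ and $|\psi|=1$, on a compact $n$-manifold and a finite interval $[0,T)$, such that
\[
|\na\psi|\le C,\qquad|\na^2\psi|\le\frac C{T-t},\qquad\frac1{C(T-t)^2}\le\sup_M|Rm|\le\frac C{(T-t)^2}.
\]
\end{thm}

This includes the dimension $n=11$ of supergravity. The solution also solves the flow of \cite{AWW} and the flow with fixed $\phi$ of \cite{CP}. We do not settle whether bounded torsion excludes singularities when $n=4$ or $5$.

The singularity is a resolved conifold whose $2$-sphere has radius comparable to $T-t$. The idea of shrinking a stationary solution at a rate dictated by a caloric function on its asymptotic cone goes back to Vel\'azquez \cite{Ve}. Stolarski used it for the Ricci flow \cite{St2} and for mean curvature flows with bounded mean curvature \cite{St1}; see also \cite{SS}. Building on \cite{St2}, the preprint \cite{OA} obtains Ricci flow singularities with bounded scalar curvature in large dimensions. None of these results is used below. The difficulty particular to the conifold is that its deformation decays at a double indicial root. We overcome it by estimating the linearized torsion, which obeys a maximum principle.

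The plan is as follows. Section \ref{s2} records the evolution equations, in the gauge of He and Wang. Theorem \ref{Main1}(a) is proved in \S\ref{s3}, and parts (b) and (c) in \S\ref{s4}. Section \ref{s5} studies symmetric solutions near the resolved conifold, and \S\ref{s6} proves Theorem \ref{Main2}.

\section{The flow of the torsion and of the curvature}\label{s2}

We allow $*$ to include factors of $\chi$ and $e^{2\phi}$, and write $1*A$ for an expression linear in $A$. Differentiating these factors produces a factor of $W$. The flow is invariant under parabolic rescaling \cite[\S5]{CP}, for which $\chi,\phi$ have weight $0$, $W$ and $\na$ have weight $1$, and $Rm$ has weight $2$.

\subsection{The gauge-modified flow}
Let $X_i=\Re\la\chi,\gamma^i\Dir\chi\ra$. From $|\chi|=1$ and \eqref{bochner} one obtains the identity of \cite{HW}, \cite[\S3]{CP},
\[
\Re\,\na_l\la\gamma^{li}\chi,\na_j\chi\ra=\tfrac12R_{ij}+\na_jX_i-2\Re\la\Dir\chi,\gamma^i\na_j\chi\ra+2\Re\la\na_i\chi,\na_j\chi\ra.
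\]
We have $e^{-\phi}\na^H\psi=\na\chi+\na\phi\,\chi+(\lambda|H)\chi$ and $\Re\la\gamma^{li}\chi,\chi\ra=0$, so $\dot g$ does not contain $\na^2\phi$. Neither does $\dot\chi$, which is the part of $e^{-\phi}\dot\psi$ real-orthogonal to $\chi$. Pulling back by the diffeomorphisms generated by $\frac18X$ gives
\begin{equation}\label{mod}
\begin{aligned}
\dot g&=-\tfrac18Ric+1*\na H+W*W,\\
\dot\chi&=\Delta\chi+\tfrac1{32}\na_iX_j\gamma^{ij}\chi+1*\na H+W*W,\\
\dot H&=\Delta H+\cE,\qquad\dot\phi=\Delta\phi+1*\na H+W*W,
\end{aligned}
\end{equation}
where $\cE=Rm*W+W*\na W+W*W*W$. When $H=0$ and $\phi=0$, the first two equations are exactly
\begin{equation}\label{mod0}
\begin{aligned}
\dot g_{ij}&=-\tfrac18R_{ij}+\tfrac12\Re\la\Dir\chi,\gamma^{\{i}\na_{j\}}\chi\ra-\tfrac14|\na\chi|^2g_{ij},\\
\dot\chi&=\Delta\chi+|\na\chi|^2\chi+\tfrac18\cL_X\chi.
\end{aligned}
\end{equation}

\subsection{A triangular system}
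Define $\mathcal B\sigma=\frac1{32}\Re\la\chi,\gamma^{jl}\na_i\na_l\sigma\ra\gamma^{ij}\chi$, acting on each component of a spinor-valued tensor. Its symbol is nonnegative, with quadratic form $\frac1{32}\sum_j(\Re\la\chi,\xi_l\gamma^{jl}\sigma\ra)^2$.

\begin{lem}\label{evol}
Along \eqref{mod},
\begin{align*}
\p_t\na\phi&=\Delta\na\phi+1*\na^2H+\cE,\\
\p_tRm&=\tfrac1{16}\Delta Rm+1*\na^3H+Rm*Rm+\na\cE,\\
\p_t\na\chi&=(\Delta+\mathcal B)\na\chi+1*\na^2H+1*\na Ric+\cE.
\end{align*}
Here $\na\cE$ denotes terms of the types obtained by differentiating $\cE$. The second equation also holds for $Ric$, with $Rm*Ric$ in place of $Rm*Rm$.
\end{lem}

\begin{proof}
The equations for $\na\phi$, $Rm$ and $Ric$ follow from \eqref{mod} and the standard variation formulas. By \eqref{var}, $\p_t\na\chi=\na\dot\chi+1*\na\dot g+\dot g*W$. The contracted Bianchi identity gives $\na\Delta\chi=\Delta\na\chi+1*\na Ric+Rm*W$. Finally $\na_m\na_iX_j=\na_i\na_mX_j+Rm*W$, and by \eqref{bochner},
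\[
\na_mX_j=\Re\la\chi,\gamma^{jl}\na_l\na_m\chi\ra-\tfrac12R_{mj}+W*W.\qedhere
\]
\end{proof}

Put $Z=(\na H,\na^2\phi,Rm,\na^2\chi)$ and $Z'=(\na H,\na^2\phi,Ric,\na^2\chi)$.

\begin{cor}\label{system}
If $V=\na^pZ$ or $V=\na^pZ'$, then
\[
\p_tV=\mathcal A^{ij}\na_i\na_jV+W*\na V+F,
\]
where $\mathcal A$ is block lower triangular, with diagonal blocks $\Delta$, $\Delta$, $\frac1{16}\Delta$, $\Delta+\mathcal B$. In the first case, $F$ is a sum of products of $W$ and the $\na^jZ$ with $j\le p$. In the second case, $F$ is a sum of products of derivatives of $W$ and $Rm$, and each product has a factor $W$ or $\na^jZ'$ with $j\le p$.
\end{cor}

\begin{proof}
Differentiate the equation for $H$ and those of Lemma \ref{evol}. Commuting $\na$ past $\na^2$ or $\p_t$ on a tensor $A$ produces terms with a factor $A$ or $\na A$. The orders of the factors are then limited by the total weight $p+4$.
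\end{proof}

\section{The Shi-type smoothing estimates}\label{s3}

The statements in this section are invariant under diffeomorphisms, so we work with \eqref{mod}.

\subsection{A gradient estimate}

\begin{lem}\label{grad}
Suppose $|\psi|\le\hat A$ and $|W|+\sum_{j\le3}|\na^jZ|\le C_0$ on $M\times[-1,0]$. If $|V|\le\kappa$ and $|\p_tV-\mathcal A^{ij}\na_i\na_jV|\le C_0(|\na V|+\kappa)$, then $|\na V|\le C\kappa$ at time $0$.
\end{lem}

\begin{proof}
Pull back by an exponential map of $g(0)$ to a Euclidean ball of radius $C^{-1}$, and trivialize the bundles by parallel transport. We have bounds for $\na^jRm$ and $\na^j\dot g$, $j\le3$, and for the first derivatives of $\chi$ and $\phi$ in space and time. So $V$ solves a uniformly parabolic system with Lipschitz leading coefficients, bounded lower order coefficients, and source bounded by $C\kappa$. Apply the interior $W^{2,1}_q$ estimate with $q>n+2$.
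\end{proof}

\subsection{Proof of Theorem \ref{Main1}(a)}
We may take $r=1$ and the time interval $[0,1]$. Fix $N\ge3$, and let
\[
\Lambda(t)=\sup_M\Big(|W|^2+\sum_{j=0}^N|\na^jZ|^{2/(j+2)}\Big),\qquad m=\max_{[0,1]}t\Lambda(t)=t_*\Lambda(t_*).
\]
Suppose $m\ge2$, and rescale so that $\Lambda(t_*)=1$. Then $\Lambda\le2$ on a time interval of length one ending at $t_*$, and $|Rm|+|W|^2\le1/m$ there. Corollary \ref{system} and Lemma \ref{grad} give $|\na^{N+1}Z|\le C$ at $t_*$. By the interpolation inequality \eqref{interp} for $W$ and $Rm$, we get $1=\Lambda(t_*)\le Cm^{-\theta}$ with $\theta=\theta(N)>0$. Hence $m\le C$.

If $n\le3$, then $|Rm|\le C|Ric|\le C|\na W|$. The smallness of $Rm$ in this argument then follows from that of $W$ by interpolation, and need not be assumed.

Thus all derivatives of $Rm$ and $W$ are bounded on $[\frac12,1]$. For the linear estimate, let $K=\sup|W|$, write $\varrho^2=t-\frac12$, and set
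\[
\mu=\sup_{1/2<t\le1}\ \sum_{j=0}^p\varrho^{j+1}\sup_M|\na^jZ'|.
\]
Rescale the interval $[t-\varrho^2/2,t]$ to length one. Then $W$ and $\na^jZ'$, $j\le p$, are bounded by $C\varrho(K+\mu)$. The second case of Corollary \ref{system} and Lemma \ref{grad} give, in the original scale,
\[
\varrho^{p+2}|\na^{p+2}W|\le C(K+\mu).
\]
By \eqref{interp}, $\varrho^j|\na^jW|\le\epsilon\mu+C_\epsilon K$ for $j\le p+1$ and any $\epsilon>0$. Since $Ric=1*\na W$, we also have $|\na^jRic|\le C\sum_{i\le j+1}|\na^iW|$. Therefore $\mu\le\frac12\mu+CK$. Evaluating at $t=1$ completes the proof. \qed

\begin{rk}
If also $|Z|+|W|^2\le A$ on $[0,1/A]$, rescale by $r^2=t$ and apply Lemma \ref{grad} inductively to $\na^pZ$ with $\kappa=CAt$. This recovers the small-time form $|\na^pZ|\le C_pAt^{-p/2}$ of the estimates in \cite{CP}.
\end{rk}

\section{Criteria for long-time existence}\label{s4}

Suppose that $|\psi|$, $|W|$ and $|Rm|$ are bounded on $[0,T)$ with $T<\infty$. By part (a), the right sides of the equations for $g,\chi,H,\phi$ are bounded with all their derivatives. These fields then converge smoothly as $t\to T$, and short-time existence \cite[Theorem 1.1(b)]{CP} extends the flow.

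\subsection{Proof of Theorem \ref{Main1}(b)}
By the above, $Q(t)=\sup_{M\times[0,t]}|Rm|$ tends to infinity. By part (a), this is impossible if $n\le3$. For $t$ near $T$, apply (a) with $r^{-2}=2Q(t)$. In the original gauge $\dot g=1*\na W+W*W$, so
\[
|\p_tRm|\le C(|\na^2\dot g|+|Rm||\dot g|)\le CKr^{-3}.
\]
Hence the locally Lipschitz function $Q$ satisfies $Q'\le CKQ^{3/2}$. Integrating from $t$ to $T$ gives $Q(t)^{-1/2}\le CK(T-t)$. \qed

\subsection{Proof of Theorem \ref{Main1}(c)}
Suppose the integral is finite. Since $|\na_i\mathfrak A_i|\le C(|\na H|+|W|^2)$, the maximum principle bounds $\phi$ from above. In the gauge \eqref{mod} we then have $\int_0^T\sup|\dot g|\,dt<\infty$. So for each $\epsilon>0$, all sufficiently small balls of $g(t)$ have at least $1-\epsilon$ times the Euclidean volume, uniformly in $t$.

As $T$ is maximal, there are points $(x_i,t_i)$ at which $|Rm|+|W|^2$ attains its maximum $Q_i\to\infty$ over $M\times[0,t_i]$. Rescale by $Q_i$ and move $t_i$ to $0$. By (a), all derivatives in space and time are bounded on $[-1,0]$. The integral of $\sup(|Ric|+|W|^2)$ over this interval tends to zero, so $Ric$ and $W$ tend to zero at time $0$. A subsequence therefore converges to a complete Ricci-flat manifold with $|Rm|=1$ at the base point, whose balls have at least the Euclidean volume. This contradicts the Bishop--Gromov theorem. \qed

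\begin{rk}
A curvature bound alone does not extend the flow. If $n\ge14$, then $2^{[n/2]}>2(3n-5)$. So there are orthonormal constant spinors $\psi_1,\psi_2,\psi_3$ with $\la\gamma^{lm}\psi_i,\psi_j\ra=0$ for $i\ne j$, $l\le3$ and all $m$. Take $\psi=3^{-1/2}\sum_{j\le3}e^{ix_j}\psi_j$ on the flat torus with metric $u\sum_{j\le3}dx_j^2+v\sum_{j>3}dx_j^2$. The divergence term in \eqref{flow} vanishes, and the flow reduces to $\dot u=-\frac1{12}$, $\dot v=-v/4u$. The metric stays flat and collapses in finite time.
\end{rk}

\section{Symmetric solutions and the resolved conifold}\label{s5}

From now on $H=0$ and $\phi=0$.

\subsection{Reduction of the flow}
Let $x$ be the squared fiber norm on $\mathcal O(-1)^{\oplus2}\to\mathbb{CP}^1$. Adding a point at infinity to each fiber gives a compact spin manifold $M^6$. Let $M=M^6\times\bT^{n-6}$, with the trivial spin structure on the torus. For $0<x<\infty$ the level sets of $x$ in $M^6$ are circle bundles over $\mathbb{CP}^1\times\mathbb{CP}^1$, the first factor being the base. Let $g_1,g_2$ be the metrics of curvature $4$ on the two factors, and $\eta$ the connection form, with $d\eta=2(\omega_1+\omega_2)$.

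Let $G$ be the compact group generated by $SU(2)\times SU(2)\times U(1)$, complex conjugation, and the translations and signed permutations of the torus. Invariant vector fields are radial, invariant symmetric tensors are diagonal, and invariant metrics have the form
\[
g=ds^2+f_1^2g_1+f_2^2g_2+f_3^2\eta^2+f_4^2g_\bT.
\]
The blocks have ranks $(m_i)=(2,2,1,n-6)$; the last is omitted if $n=6$. With $'=\p_s$, put $\kappa_i=f_i'/f_i$ and
\[
p_1=f_3/f_1^2,\qquad p_2=f_3/f_2^2,\qquad p_3=2/f_3-p_1-p_2,\qquad p_4=0.
\]
Consider the $SU(3)$-structure
\[
\omega=f_3\,ds\wedge\eta+f_1^2\omega_1+f_2^2\omega_2,\qquad\Omega=f_1f_2(ds+if_3\eta)\wedge\Omega_0,
\]
where $\Omega_0$ is the normalized horizontal $(2,0)$-form with $d\Omega_0=2i\eta\wedge\Omega_0$. Both forms are closed exactly when $\kappa_i=p_i$ for $i\le3$.

The structure determines unit spinors $\chi_\pm$ of opposite chirality. Let $\chi_0$ be the tensor product of $(\chi_++\chi_-)/\sqrt2$ with a constant unit spinor on the torus. Use the index $0$ for $\p_s$, put $\chi_1=\gamma^0\chi_0$, and let $\Pi$ be the real span of $\chi_0,\chi_1$. Then
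\begin{equation}\label{bilinear}
\Re\la\gamma^I\chi_0,\chi_0\ra=0\qquad\text{for }|I|=1,2,3.
\end{equation}
For $|I|=2,3$ the matrix $\gamma^I$ is anti-Hermitian. For $|I|=1$, note that $SU(3)$ fixes no vector in $\mathbb R^6$, and that the torus directions act on $\chi_\pm$ with opposite signs.

In adapted frames $\chi_0,\chi_1$ are constant, so $\na_0\chi_0=\na_0\chi_1=0$. Along an orbit, $\na_i=\na_i^{\rm orb}-\frac12\kappa_i\gamma^0\gamma^i$, where $\kappa_i,p_i$ refer to the block containing the direction $i$. The system $\kappa_i=p_i$ can be solved locally for any values of the $f_i$, and then $\chi_0$ is parallel. This determines $\na^{\rm orb}\chi_0$, and gives, for every invariant metric,
\begin{equation}\label{torsion}
\na_i\chi_0=-\tfrac12(\kappa_i-p_i)\gamma^0\gamma^i\chi_0,\qquad\na_i\chi_1=-\tfrac12(\kappa_i+p_i)\gamma^0\gamma^i\chi_1.
\end{equation}

\begin{lem}\label{reduce}
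Let $g$ be invariant and $\chi=\cos\theta\,\chi_0+\sin\theta\,\chi_1$, with $\theta=\theta(s)$. Then $X$ and the right side of the first equation in \eqref{mod0} are invariant, and
\[
\Delta\chi+|\na\chi|^2\chi=\Big(\Delta\theta-\tfrac12\sum m_i\kappa_ip_i\sin2\theta\Big)\p_\theta\chi.
\]
\end{lem}

\begin{proof}
We have $\gamma^0\Pi=\Pi$, $\na_0\chi\in\Pi$, and $\na_i\chi\in\gamma^i\Pi$ for $i\ne0$. Thus $\Dir\chi\in\Pi$. By \eqref{bilinear}, $\gamma^i\Pi$ and $\gamma^{ij}\Pi$ are real-orthogonal to $\Pi$ for $i,j\ne0$. Hence $X$ is radial, and $\Re\la\Dir\chi,\gamma^i\na_j\chi\ra$ is diagonal and scalar on each block.

The invariant tensors ${\rm diag}(\kappa_i\mp p_i)$ have zero divergence on the orbits. By \eqref{torsion}, $\Delta$ therefore acts on $\chi_0$ and $\chi_1$ as multiplication by $-\frac14\sum m_i(\kappa_i\mp p_i)^2$. The formula follows.
\end{proof}

Fix invariant reference metrics $g^0(t)$ and radial vector fields $Y(t)$, and let
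\[
\mathcal V=\tfrac1{16}g^{ij}\big(\Gamma^l_{ij}(g)-\Gamma^l_{ij}(g^0)\big)\p_l+Y.
\]
Radial fields have closed dual forms, so their spinorial Lie derivatives are covariant derivatives. It thus suffices to solve the DeTurck system
\begin{equation}\label{deturck}
\begin{aligned}
\dot g_{ij}&=-\tfrac18R_{ij}+(\cL_{\mathcal V}g)_{ij}+\tfrac12\Re\la\Dir\chi,\gamma^{\{i}\na_{j\}}\chi\ra-\tfrac14|\na\chi|^2g_{ij},\\
\dot\theta&=\Delta\theta-\tfrac12\sum m_i\kappa_ip_i\sin2\theta+(\mathcal V+\tfrac18X)\theta.
\end{aligned}
\end{equation}
A solution, pulled back by the diffeomorphisms generated by $-\mathcal V-\frac18X$, solves \eqref{flow}.

\subsection{The resolved conifold}
The metric $g^{(r)}$ of Candelas and de la Ossa \cite{CdO}, times the flat torus, is the solution $(f_i)=(a,b,c,1)$ of $\kappa_i=p_i$ given by
\[
a^2=x+r^2,\qquad b^2=x,\qquad c^2=\frac{x(\frac23x+r^2)}{x+r^2},\qquad ds=\frac{dx}{2c}.
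\]
For $r>0$ it is smooth on $\{x<\infty\}$, and the parallel spinor $\chi_0$ extends across $x=0$. For $r=0$ it is a cone with radial coordinate $\rho=\sqrt{3x/2}$, and $p_1=p_2=p_3=1/\rho$.

With $\mu=b^2/a^2\in[0,1]$, we have $cp_1=\mu-\frac13\mu^2$, $cp_2=1-\frac13\mu$ and $cp_3=1-\frac23\mu+\frac13\mu^2$. Hence
\begin{equation}\label{ineq}
0\le p_1\le p_3\le p_2,\qquad cp_3\ge\tfrac23,\qquad c\le b,
\end{equation}
and $b,c,s$ are comparable. Put $P=2p_1+2p_2+p_3=4/c-p_3$, so that $\Delta=\p_s^2+P\p_s$ on radial functions. Then
\begin{equation}\label{deriv}
p_i'=p_i(p_3-2p_i)\quad(i=1,2),\qquad P'=-2p_1^2-2p_2^2-p_3^2.
\end{equation}

\subsection{The linearized flow}
Write an invariant perturbation of $(g^{(r)},\chi_0)$ as $V=(h,\Theta)$, where
\[
\tfrac12h=(y_0+y_3)ds^2+y_1a^2g_1+y_2b^2g_2+(y_0-y_3)c^2\eta^2+y_4g_\bT,\qquad\Theta=y_5\p_s,
\]
and $y_5$ is the variation of $\theta$. With $g^0=g^{(r)}$ and $Y=0$, the linearization of \eqref{deturck} is
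\[
\bL^0V=(\tfrac1{16}\Delta_Lh,\ \Delta\Theta),
\]
where $\Delta_L$ is the Lichnerowicz Laplacian. Define $z=\cD V=y'+Sy$ by
\begin{gather*}
z_0=y_0'+2p_1(y_0-y_1)+2p_2(y_0-y_2),\qquad z_i=y_i'+2p_i(y_i-y_0)\quad(i=1,2),\\
z_3=y_3'+\tfrac4cy_3,\qquad z_4=y_4',\qquad z_5=y_5'+Py_5.
\end{gather*}
The matrix $S$ is symmetric. The variations of $\kappa_i-p_i$, for $i=1,2,3,4$, are $z_1$, $z_2$, $z_0-z_3$, $z_4$. Also $2(z_0+z_3)$ is the divergence of the six-dimensional part of $h$, and $z_5={\rm div}\,\Theta$. By \eqref{var} and \eqref{torsion}, each $z_i$ is thus a fixed combination of the frame components of $\na V$. By symmetry, $z_0,\dots,z_4$ vanish at $x=0$.

Let $\nu=\frac1{16}$ on the components $0,\dots,4$, and $\nu=1$ on the last one.

\begin{lem}\label{factor}
We have $\bL^0=\nu(\p_s+P-S)\cD$ and $\cD\bL^0=\nu(\Delta+U)\cD$, where $U$ is a symmetric matrix which does not couple $z_5$ to the other components. Every eigenvalue $u$ of $U$ satisfies
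\[
(\Delta+u)a^{-5/2}\le-\tfrac13a^{-9/2}.
\]
\end{lem}

\begin{proof}
On a manifold with a parallel unit spinor $\chi_0$, every compactly supported symmetric tensor satisfies \cite{MW,DWW}
\[
-\int\la\Delta_Lh,h\ra=\int\sum_j\big|\na_lh_{ij}\gamma^l\gamma^i\chi_0\big|^2.
\]
Apply this in six dimensions. By \eqref{var} and \eqref{torsion}, the integrand on the right is
\[
4\big(2z_1^2+2z_2^2+(z_0-z_3)^2+(z_0+z_3)^2\big)=8\sum_{i\le3}z_i^2,
\]
while $|h|^2=8\sum_{i\le3}y_i^2$. So $\Delta_L=-\cD^*\cD$ on these components, with $\cD^*=-\p_s-P+S$. On $y_4$ and $y_5$ the operators are $\Delta$ and $\Delta+P'$, as claimed.

The second identity follows, with $U=P'-S'+PS-S^2$. On the first three components $S=2p_1e_1e_1^T+2p_2e_2e_2^T$, where $e_1=(-1,1,0)$ and $e_2=(-1,0,1)$. By \eqref{deriv},
\[
-S'+PS-S^2=4p_1p_2(e_1-e_2)(e_1-e_2)^T.
\]
The same expression vanishes on $z_3$ and $z_4$, and equals $-P'$ on $z_5$. So the eigenvalues of $U$ are $P'+8p_1p_2$, $P'$ and $0$. Now \eqref{ineq} and \eqref{deriv} give
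\[
a^{5/2}\Delta a^{-5/2}=\tfrac{25}4p_1^2-5p_1(p_2+p_3)\le-\tfrac{15}4p_1p_3\le-\tfrac52a^{-2},
\]
which handles the eigenvalues $0$ and $P'$. Adding $P'+8p_1p_2$, and using $3p_1p_2-2p_2^2\le p_1^2$, we get
\[
\tfrac{17}4p_1^2+3p_1p_2-2p_2^2-5p_1p_3-p_3^2\le\tfrac14p_1^2-p_3^2\le-\tfrac34p_3^2\le-\tfrac13a^{-2}.\qedhere
\]
\end{proof}

On the cone, $\bL^0$ is diagonal in the variables
\begin{equation}\label{modes}
v=y_1-y_2,\quad y_0+y_1+y_2,\quad2y_0-y_1-y_2,\quad y_3,\quad y_4,\quad y_5.
\end{equation}
It acts by $\nu\big(\p_\rho^2+5\rho^{-1}\p_\rho-\lambda(\lambda+4)\rho^{-2}\big)$, with $\lambda=-2,0,2,2,0,1$ respectively. In particular,
\begin{equation}\label{cone}
\tfrac1{16}\Delta_L\big(f(x)(g_1-g_2)\big)=\tfrac16(xf_x)_x\,(g_1-g_2).
\end{equation}

\section{A singularity with bounded torsion}\label{s6}

\subsection{The approximate solution}
Let $t\in[t_0,0)$ with $|t_0|$ small, and take $r=|t|$. Fix a small $x_0>0$ and a cutoff $\zeta(x)$, equal to $1$ for $x\le x_0$ and to $0$ for $x\ge2x_0$.

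Choose invariant metrics $g^0(t)$, smooth up to $t=0$ on $\{x>0\}$, which equal $g^{(|t|)}$ for $x\le2x_0$. Near $x=\infty$ let them equal the pullback of $g^{(1)}$ by $x\mapsto1/x$. There $\kappa_i=-p_i$, so $\chi_1$ is parallel and extends across $x=\infty$. Choose $\bar\theta(x)$ equal to $0$ for $x\le2x_0$ and to $\pi/2$ near $x=\infty$. Set
\[
Y=\zeta\,t\,\frac x{a^2}\,\p_x,\qquad\bar g=g^0+h_1,\qquad h_1=\zeta\,(6t+9x)\Big(xg_1-\frac{x^2}{a^2}g_2\Big).
\]
These are smooth on $M$, and $\bar g$ is a metric if $x_0$ and $|t_0|$ are small. The choice of $h_1$ reflects the fact that $f=\frac12t^2+6tx+9x^2$ solves $f_t=\frac16(xf_x)_x$.

We look for a solution of \eqref{deturck} with $g=\bar g+h$ and $\theta=\bar\theta+\arcsin y_5$. The unknown is the invariant pair $V=(h,\Theta)$, $\Theta=y_5\p_s$, with components taken relative to $g^0$.

The system for $V$ is the restriction to invariant pairs of a smooth system on $M$,
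\[
\dot V=A^{ij}(V)\na_i\na_jV+B(V,\na V),
\]
where $A$ is lower triangular with diagonal entries $\frac1{16}g^{ij}$ and $g^{ij}$. This is clear away from the singular orbits. Near $x=0$ we have $\chi=\sqrt{1-|\Theta|^2}\,\chi_0+\gamma(\Theta)\chi_0$, where $\chi_0$ and $\Theta$ are transported from $g^0$ to $g$. The equation for $\Theta$ is then obtained by pairing $\dot\chi=\Delta\chi+|\na\chi|^2\chi+\na_{\mathcal V+X/8}\chi$ with $\gamma^i\chi_0$. The other singular orbit is treated in the same way.

Expand the system as
\begin{equation}\label{expand}
\dot V=\bL V+E+\cN(V),
\end{equation}
where $\bL$ is the linearization and $\cN$ vanishes to second order. Averaging $\bL$ over $G$ changes neither its action on invariant pairs nor the form of its symbol. So linear problems with invariant data have invariant solutions.

Extend $a$ to $M$ by $a^2=\min(x,x_0)+t^2$, and put
\[
\ell^2=a^2+|t|,\qquad w=\ell^{11/2}a^{-2},\qquad\tilde w=\ell^5a^{-3/2}.
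\]
Since $|t|\le a$, we have $a\le\ell$ and $\ell^2\le2a$. Hence
\begin{equation}\label{weights}
\tilde w\le w\le C\ell^{3/2},\qquad\tilde w\le Ca,\qquad w^2\le C\ell\tilde w,\qquad\ell^2w\le C\ell^{3/2}\tilde w.
\end{equation}

Around each point, take the backward parabolic cylinder of radius $\epsilon_0a$ in $M^6\times\mathbb R^{n-6}\times[t_0,0)$, with $\epsilon_0$ small and fixed, and rescale it by $a$. The rescaled cylinders have uniformly bounded geometry, and $a,\ell$ vary on them by bounded factors. Let $|V|_m$ be the parabolic $C^{m+1/2}$ norm of the frame components on such a cylinder, and define
\[
\|V\|=\sup w^{-1}|V|_3,\qquad\|F\|_*=\sup a^2\tilde w^{-1}|F|_1.
\]
We write $O(\mu)$ for a quantity which is bounded by $C\mu$ together with all its derivatives on the rescaled cylinders. Constants are independent of $t_0$.

\begin{lem}\label{approx}
On the rescaled cylinders, $a^2\bL$ is uniformly parabolic with $O(1)$ coefficients. For $x\le x_0$ its coefficients differ from those of $a^2\bL^0$ by $O(\ell^2)$. Moreover $\|E\|_*\le C$.
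\end{lem}

\begin{proof}
For $x\ge x_0$, everything is smooth up to $t=0$. For $x\le x_0$, the formulas give $h_1=O(\ell^2)$, $Y=O(\ell^2a^{-1})$ and $\dot g^0=O(\ell^2a^{-2})$. This proves the statements on $\bL$.

Since $\ell^6a^{-4}\le C\tilde wa^{-2}$, it remains to prove $E=O(\ell^6a^{-4})$ for $x\le x_0$. The $\theta$-component of $E$ vanishes there. The metric component is
\[
-(\p_t-\cL_Y)g^0-\p_th_1+\tfrac1{16}\Delta_Lh_1+O(\ell^4a^{-2}).
\]
If $x\le t^2$, then $a$ is comparable to $\ell^2$, and each term is $O(\ell^2a^{-2})=O(\ell^6a^{-4})$. If $x\ge t^2$, we use $c^2=\frac23x+\frac13t^2+O(t^4a^{-2})$ and \eqref{cone} to obtain
\begin{align*}
(\p_t-\cL_Y)g^0&=t(g_1-g_2)+O(\ell^6a^{-4}),\\
\p_th_1&=6x(g_1-g_2)+O(\ell^4a^{-2}),\\
\tfrac1{16}\Delta_Lh_1&=(t+6x)(g_1-g_2)+O(\ell^6a^{-4}).
\end{align*}
In the last line we replaced $g^0$ by the cone and $x/a^2$ by $1$, at the cost of a relative error $O(t^2a^{-2})$. The leading terms cancel.
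\end{proof}

\subsection{The linear estimate}
For each variable $v$ in \eqref{modes}, with its $\lambda$ and $\nu$, and each $j\ge0$, let
\[
G_j=\rho^\lambda\,\p_t^j\big(|t|^{-\lambda-3}e^{-\rho^2/4\nu|t|}\big),\qquad M_j(v,t)=\int_0^\infty v\,G_j\,\rho^5d\rho.
\]
Each $G_j$ solves the adjoint equation on the cone. At a fixed time it is $\rho^\lambda$ times the Gaussian times a polynomial of exact degree $j$ in $\rho^2$. Call the moment $M_j$ \emph{low} if $\lambda+2j<7/2$. There are finitely many low moments, and $\lambda+2j$ never equals $7/2$. On $M$ we define moments by inserting the cutoff $\zeta$.

The $G_j$ are linearly independent on $1<\rho<2$. So we can fix a finite-dimensional space $\mathcal S$ of smooth profiles $(y_i)$ supported there, on which the low moments at $t=-1$ are coordinates. Initial data are \emph{admissible} if
\[
V(t_0)=|t_0|^{7/4}\Psi(\rho/|t_0|^{1/2}),\qquad\Psi\in\mathcal S.
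\]

\begin{prop}\label{linear}
Let $|t_0|$ be small, and let $F$ be invariant with $\|F\|_*<\infty$. Then $\dot V=\bL V+F$ has a unique invariant solution on $[t_0,0)$ with admissible initial data and $\|V\|<\infty$. It satisfies
\begin{equation}\label{est}
\|V\|+\sup_{x\le x_0}a\tilde w^{-1}\big(|\cD V|+|\na\Theta|\big)\le C\|F\|_*.
\end{equation}
\end{prop}

\begin{proof}
We prove \eqref{est}, uniformly in $t_1\in(t_0,0]$, for solutions on $[t_0,t_1)$ with admissible initial data and $\|V\|<\infty$. If $t_1<0$, we require in addition that the low moments vanish at $t_1$.

\smallskip
\emph{Step 1: reduction to the parabolic scale.} Let $\Omega=\{a\le\delta|t|^{1/2}\}$ and $\beta=|t|^{5/2}a^{-5/2}$. On $\Omega$, $\beta$ is comparable to $\tilde w/a$, and $|\p_t\beta|\le C\beta/|t|\le C\delta^2\beta a^{-2}$. By Lemma \ref{factor}, we can fix $\delta$ so small that
\begin{equation}\label{barrier}
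\big(\p_t-\nu(\Delta+u)\big)\beta\ge\tfrac1{96}\beta a^{-2}\quad\text{on }\Omega
\end{equation}
for every eigenvalue $u$ of $U$. Put
\[
m=\sup_{a\ge\delta\ell/8}|V|/w,\qquad K=m+\|F\|_*+|t_0|^{3/4}\|V\|.
\]
We claim that the left side of \eqref{est} is at most $CK$.

Since $\mathcal S$ is finite-dimensional, $\Psi$ is bounded by $Cm$ in any norm. Outside $\Omega$ and on its lateral boundary, the claim then follows from Schauder estimates, because $w$ and $\tilde w$ are comparable there. Also $V(t_0)=0$ on $\Omega$.

Let $z=\cD V$. By Lemma \ref{factor},
\[
\big(\p_t-\nu(\Delta+U)\big)z=\cD F+\cD(\bL-\bL^0)V+[\p_t,\cD]V.
\]
The last two terms are bounded by $C\ell^2wa^{-3}\|V\|$, by Lemma \ref{approx} and $\dot g^0=O(\ell^2a^{-2})$. By \eqref{weights}, the right side is bounded on $\Omega$ by $CK\beta a^{-2}$. Apply the maximum principle with \eqref{barrier} to $|(z_0,\dots,z_4)|/\beta$ and to $|z_5|/\beta$. The first vanishes at $x=0$, and $z_5$ is a smooth function on $M$, so no boundary condition is needed there. We obtain
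\[
|z|\le CK\beta\quad\text{on }\Omega.
\]

Now fix $t$ and recover $V$ from $z$. On $\Omega$, $w$ is comparable to $|t|^{11/4}a^{-2}$, and $a$ to $s+r$. Let $\sigma=y_0+y_1+y_2$ and $\xi=a^2y_1-b^2y_2$. Then
\[
\sigma'=z_0+z_1+z_2,\qquad y_4'=z_4,\qquad\xi'=a^2z_1-b^2z_2.
\]
Integrating inward from $\p\Omega$ gives $|\sigma|+|y_4|+a^{-2}|\xi|\le CKw$. Next,
\begin{gather*}
(a^2b^4y_2)'=a^2b^2\big(b^2z_2+2c(\sigma-a^{-2}\xi)\big),\\
\big((abc)^2y_3\big)'=(abc)^2z_3,\qquad(a^2b^2c\,y_5)'=a^2b^2c\,z_5.
\end{gather*}
Integrating outward from $x=0$ gives $|y_2|\le CKw$ and $|y_3|+|y_5|\le CKb\beta$. Hence $|V|\le CKw$ and $|\na\Theta|\le CK\beta$. Schauder estimates on the cylinders complete the proof of the claim.

For small $|t_0|$ we absorb the last term of $K$. The left side of \eqref{est} is then at most $C(m+\|F\|_*)$.

\smallskip
\emph{Step 2: the bound $m\le C\|F\|_*$.} We use a blow-up argument of a kind familiar from gluing constructions such as \cite{BK}. If the bound fails, there is a sequence of solutions with $t_0\to0$, $m=1$ and $\|F\|_*\to0$. By Step 1, $\|V\|\le C$. Choose points with $a\ge\delta\ell/8$ and $|V|\ge w/2$, and let $\ell_i$ be the value of $\ell$ there.

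We have $\ell_i^2\le C|t_0|$. Otherwise $V(t_0)$ would vanish at these points, and $|\dot V|\le Cwa^{-2}$ would give $|V|/w\le C|t_0|\ell_i^{-2}\to0$ along a subsequence. In particular $\ell_i\to0$.

Rescale lengths by $\ell_i$, time by $\ell_i^2$, and $V$ by $\ell_i^{7/2}$. Since $r=|t|$, the rescaled metrics converge to the cone. A subsequence converges on $\{\rho>0\}$ to a nonzero solution of $\dot V=\bL^0V$, on a time interval with endpoints $\tau_0\in[-\infty,0)$ and $\tau_1\in[\tau_0,0]$. The limit is continuous up to the finite endpoints, and satisfies
\[
|V|+\rho|\na V|\le C(\rho^2+|t|)^{11/4}\rho^{-2},\qquad|\cD V|\le C(\rho^2+|t|)^{5/2}\rho^{-5/2}.
\]
If $\tau_0$ is finite, its initial data are admissible. If $\tau_1<0$, its low moments vanish at $\tau_1$, by dominated convergence.

The moments of the limit are independent of $t$. Indeed, integration by parts leaves only the boundary term $\rho^5(G_jv'-vG_j')$ at $\rho=0$. For $\lambda\ge0$ it is $O(\rho^2)$. For $\lambda=-2$ it equals
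\[
\rho^5G_j(z_1-z_2)-\rho^3v\,(\rho^2G_j)'=O(\rho^{1/2}),
\]
by the bound on $\cD V$. By scaling we also have
\[
|M_j(v,t)|\le C_j|t|^{(7/2-\lambda-2j)/2}.
\]

The low moments therefore vanish: by the terminal condition if $\tau_1<0$, and by letting $t\to0$ if $\tau_1=0$. If $\tau_0$ is finite, the choice of $\mathcal S$ forces the initial data to vanish, and with them all moments. If $\tau_0=-\infty$, the remaining moments vanish by letting $t\to-\infty$.

So for each $t<0$, the analytic function $\varsigma\mapsto\int v\rho^{\lambda+5}e^{-\varsigma\rho^2}d\rho$ vanishes to infinite order at $\varsigma=1/(4\nu|t|)$. By the injectivity of the Laplace transform, $v=0$. Thus the limit is zero, a contradiction.

\smallskip
\emph{Step 3: existence.} Fix $t_1<0$. For $F=0$, the map from $\Psi\in\mathcal S$ to the low moments at $t_1$ is injective by \eqref{est}, hence bijective. So for every $F$, some $\Psi$ makes these moments vanish. The profiles $\Psi$ stay bounded as $t_1\to0$, and a subsequential limit gives the required solution. Uniqueness is the case $t_1=0$ of \eqref{est}.
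\end{proof}

\subsection{Proof of Theorem \ref{Main2}}
Let $\mathcal R$ be the bounded linear operator $F\mapsto V$ of Proposition \ref{linear}. We solve \eqref{expand} in the form $V=\mathcal R(E+\cN(V))$. Consider the invariant pairs with admissible initial data and $\|V\|\le C_1$, where $C_1$ is independent of $t_0$ and exceeds $\|\mathcal RE\|+1$.

Put $[V]=|V|_1+|a\na V|_1$. Because the system is quasilinear, when $[V]$ and $[\hat V]$ are small we have
\[
a^2|\cN(V)-\cN(\hat V)|_1\le C\big([V]+[\hat V]\big)|V-\hat V|_3+C[V-\hat V]\big(|V|_3+|\hat V|_3\big).
\]
Where $\ell\le\ell_0$, \eqref{weights} shows that $[V]\le CC_1\ell_0^{3/2}$, and that the right side is at most $CC_1\ell_0\tilde w\|V-\hat V\|$. Where $\ell\ge\ell_0$ and $|t_0|\ll\ell_0^2$, the initial data vanish, so $[V]\le C(\ell_0)|t_0|^{1/4}\|V\|$, and likewise for $V-\hat V$. Choosing first $\ell_0$ and then $|t_0|$ small makes the Lipschitz constant of $\mathcal R\cN$ on our set as small as we wish.

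The contraction principle gives a solution $V$, which is uniformly small and satisfies \eqref{est} with $F=E+\cN(V)$. It is smooth for $t>t_0$ by parabolic regularity. We restrict it to $[t_0/2,0)$ and pull back to a solution of \eqref{flow}.

It remains to check the estimates. For $x\ge x_0$, the curvature and torsion are bounded. For $x\le x_0$, the difference $g-g^{(|t|)}=h_1+h$ has $C^2$ norm at most $C\ell^{3/2}$ on the rescaled cylinders. Hence $|Rm|\le Ca^{-2}\le Ct^{-2}$. The zero section of $g^{(|t|)}$ is totally geodesic with curvature $4t^{-2}$, so $\sup|Rm|\ge C^{-1}t^{-2}$ as $t\to0$.

The linearization of $\na\chi$ at $(g^{(r)},\chi_0)$ is controlled by $\cD V$ and $\na\Theta$, by \eqref{torsion}. Therefore \eqref{est} and \eqref{weights} give
\[
|\na\chi|\le C\Big(|\na h_1|+|\cD V|+|\na\Theta|+\frac{(\ell^2+w)^2}a\Big)\le C\,\frac{\ell^2+\tilde w+\ell^3}a\le C.
\]
Finally, Theorem \ref{Main1}(a), with $r$ a small multiple of $|t|$, gives $|\na^2\chi|\le C|t|^{-1}$ as $t\to0$. A translation in time completes the proof. \qed

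\appendix
\section{Notations and conventions}\label{app}

We follow \cite{CP}. The matrices $\gamma^i$ are Hermitian, with $\gamma^i\gamma^j+\gamma^j\gamma^i=2\delta_{ij}$, and $\gamma^{i_1\cdots i_m}$ is the antisymmetrized product. Braces denote symmetrization, $\Dir=\gamma^i\na_i$, and $\Delta=\na_i\na_i$. The Bochner formula is
\begin{equation}\label{bochner}
\Dir\na_j\chi-\na_j\Dir\chi=\tfrac12R_{jl}\gamma^l\chi.
\end{equation}
In particular $Ric=1*\na^2\chi$ for a unit spinor.

Spinors for different metrics are compared by the Bourguignon--Gauduchon connection \cite{BG}. The Lie derivative is $\cL_X\chi=\na_X\chi+\frac14\na_iX_j\gamma^{ij}\chi$. Under a variation $h$ of the metric \cite{AWW,CP},
\begin{equation}\label{var}
\delta(\na_j\chi)=-\tfrac12h_{jl}\na_l\chi-\tfrac14\na_lh_{ij}\gamma^{li}\chi.
\end{equation}

On a compact manifold, every tensor $A$ satisfies
\begin{equation}\label{interp}
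\sup|\na^jA|\le C(\sup|A|)^{1-j/m}(\sup|\na^mA|)^{j/m},\qquad0<j<m,
\end{equation}
with $C$ independent of the metric. The case $m=2$ is Landau's inequality along geodesics, and the rest follows by induction.

For linear parabolic systems we use the solvability of the Cauchy problem, the interior $W^{2,1}_q$ estimates, and the local Schauder estimates up to the initial time, all in their classical form \cite[Chapters IV and VII]{LSU}.

\end{document}
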